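# Discrete Ricci curvature converges to Ricci curvature: the Bakry–Émery criterion for random geometric graphs and finite-volume schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the entropic Ricci curvature of Erbar–Maas and Mielke, computed for simple random walk on a random geometric graph sampled from a closed weighted Riemannian manifold, converges to the optimal Ricci lower bound of the manifold. The discrete Bakry–Émery curvature has the same limit. We also prove that both curvatures of the standard finite-volume schemes for the Fokker–Planck equation converge to the optimal lower bound on the Hessian of the potential, in any dimension and with no structural assumption on the potential. Fully discrete entropy decay follows, at a rate tending to the Bakry–Émery rate.

## 1. Introduction

Jüngel and Schuchnigg [JS] set out to carry the Bakry–Émery method [BE] over to discretised diffusions. The basic question behind this programme is whether a curvature bound survives discretisation. We answer it for linear diffusions on manifolds and on boxes, with the sharp limiting constant.

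Let $Lf(x)=\sum_yQ_{xy}(f_y-f_x)$ generate a finite Markov chain with reversible measure $\pi$. Let $\theta$ be either the logarithmic mean $\theta(s,t)=\int_0^1s^{1-r}t^r\,dr$ or the arithmetic mean. For functions $\rho>0$ and $\psi$, write $\theta_{xy}=\theta(\rho_x,\rho_y)$ and $g_{xy}=\psi_y-\psi_x$. Put
$$
\mathcal A=\frac12\sum_{x,y}\pi_xQ_{xy}\theta_{xy}g_{xy}^2,\qquad
\mathcal B=\sum_{x,y,z}\pi_xQ_{xy}Q_{xz}\,I(x,y,z),
$$
where
$$
I(x,y,z)=\tfrac12\partial_1\theta_{xy}(\rho_z-\rho_x)g_{xy}^2+\theta_{xy}g_{xy}g_{xz}.
$$
Let $\kappa_\theta(L)$ be the largest $\kappa$ such that $\mathcal B\ge\kappa\mathcal A$ for all $\rho$ and $\psi$.

* For the logarithmic mean, $\kappa_\theta$ is the **entropic Ricci curvature**. It is the modulus of geodesic convexity of the entropy in the discrete transport metric $\mathcal W$ ([EM, Theorem 4.5], [Mi]).
* For the arithmetic mean, $\mathcal A=\sum\pi\rho\,\Gamma(\psi)$ and $\mathcal B=\sum\pi\rho\,\Gamma_2(\psi)$. Here $2\Gamma(f,g)=L(fg)-fLg-gLf$ and $\Gamma_2(f)=\frac12L\Gamma(f)-\Gamma(f,Lf)$. So $\kappa_\theta$ is the **Bakry–Émery curvature**.

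### Results

Let $M$ be a closed connected smooth Riemannian manifold of dimension $d\ge2$. Let $\mu=p\,\mathrm{vol}$ be a probability measure with $p$ smooth and positive. Put $V=-2\log p$ and
$$
K=\min_{v\in TM,\ |v|=1}(\mathrm{Ric}+\nabla^2V)(v,v).
$$
Call points $X_1,\dots,X_n\in M$ *$\ell$-balanced* if $M$ has a Borel partition into sets $U_i\subset B(X_i,\ell)$ with $\mu(U_i)=1/n$. Join two of the points when their geodesic distance is at most $\varepsilon$, and set
$$
L_{n,\varepsilon}f(X_i)=\frac{2(d+2)}{\varepsilon^2\deg X_i}\sum_{X_j\sim X_i}\big(f(X_j)-f(X_i)\big).
$$

**Theorem A.** *There are $C,\varepsilon_0>0$, depending only on $(M,p)$, such that for $\varepsilon\le\varepsilon_0$, every $\varepsilon^7$-balanced set, and both means,*
$$
\kappa_\theta(L_{n,\varepsilon})\ge K-C\varepsilon^{2/3}(\log n)^C .
$$
*If the $X_i$ are independent with law $\mu$, and $\varepsilon=n^{-\alpha}$ with $0<\alpha<1/(7d)$, then almost surely*
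$$
\lim_{n\to\infty}\kappa_\theta(L_{n,\varepsilon})=K .
$$

Next let $\Omega\subset\mathbb R^d$, $d\ge1$, be a closed box, and let $V\in C^3(\Omega)$. Let $\lambda$ be the minimum over $\Omega$ of the least eigenvalue of $\nabla^2V$. Divide $\Omega$ into cubes of side $h$, with set of centres $X_h$, and put
$$
L_hf(x)=h^{-2}\sum_{y\in X_h,\ |y-x|=h}\beta\big(V(y)-V(x)\big)\big(f(y)-f(x)\big).
$$
Here $\beta$ is smooth and positive, $\beta(0)=1$, and $\beta(-s)=\mathrm e^s\beta(s)$. With $u=\rho\,\mathrm e^{-V}$, the equation $\dot\rho=L_h\rho$ discretises $\partial_tu=\operatorname{div}(\nabla u+u\nabla V)$ with no-flux boundary conditions. The choice $\beta(s)=s/(\mathrm e^s-1)$ gives the Scharfetter–Gummel scheme, and $\beta(s)=\mathrm e^{-s/2}$ gives the square-root scheme.

**Theorem B.** *There are $C,h_0>0$, depending only on $d$, $\beta$ and $\|\nabla V\|_{C^2}$, such that for $h\le h_0$ and both means,*
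$$
\kappa_\theta(L_h)\ge\lambda-Ch^{2/3}|\log h|^C .
$$
*Moreover, $\kappa_\theta(L_h)\to\lambda$ as $h\to0$.*

**Corollary C.** *Let $L$ be either generator, with $\pi$ normalised to a probability, and let $\kappa$ be the corresponding lower bound above. Then $\mathcal W(\mathrm e^{tL}\rho,\mathrm e^{tL}\rho')\le\mathrm e^{-\kappa t}\mathcal W(\rho,\rho')$. If $\kappa>0$, then for every positive probability density $\rho^0$ and every $\tau>0$, the implicit Euler scheme $\rho^k-\rho^{k-1}=\tau L\rho^k$ satisfies*
$$
\sum\pi\rho^k\log\rho^k\le(1+2\kappa\tau)^{-k}\sum\pi\rho^0\log\rho^0 .
$$

### Previous results

*Schemes.* Mielke [Mi] proved an asymptotically sharp curvature bound in dimension one. Tensorisation [EM] extends it to potentials $\sum_iV_i(x_i)$; see [MM]. For other potentials, Jüngel and Schuh [JSh] used Conforti's couplings [C] to prove entropy decay when $\nabla^2V$ is strictly diagonally dominant. Their rate is governed by the dominance gap. Pedrotti [P] derived curvature bounds from such couplings. Theorem B removes diagonal dominance and identifies the limiting curvature.

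*Manifolds.* Convergence results are known for Ollivier's curvature, which is a different notion [O, HLTK, GW]. The metric $\mathcal W$ is known to converge for grids and point clouds on flat tori [GM, G]. García Trillos and Weber [GW] remark that entropic curvature has not been tractable enough to infer its consistency on random geometric graphs. To my knowledge, Theorem A is new for both means.

The exponents $7$ and $2/3$ are not claimed to be optimal. Nonlinear diffusion, the application considered in [JS], is not treated here.

### Idea of the proof

Smooth test functions give the upper bounds. The lower bounds must hold for all $\rho$ and $\psi$, and $\rho$ may change by an arbitrary factor across each edge.

We start from a Bochner identity over parallelograms, as in [BCDP, CDP, FM]. It writes $\mathcal B$ as two nonnegative terms plus a remainder. The nonnegative terms are usually discarded. We use them to show that, for a near-minimiser, $\psi$ is locally almost affine and $\rho$ is almost constant across the edges carrying the energy. The second fact comes from a Hardy-type inequality (Step 4 below). It is then enough to check Bochner's inequality on affine functions. The logarithmic loss in Step 1 is in the spirit of [STY].

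## 2. Affine test functions suffice

### Setting

Consider a finite reversible chain with a loop at every state. Loops change neither $\mathcal A$ nor $\mathcal B$. Let $q\in(0,1]$ be a lower bound for all nonzero rates.

As in [BIK, GGHS], we may spread each state over a cell. Let $(X,\pi)$ be a standard Borel measure space partitioned into cells $U_i$ of mass $\pi_i$. Put $Q(x,dy)=Q_{ij}\,\pi(dy)/\pi_j$ for $x\in U_i$ and $y\in U_j$. Functions on the chain become functions constant on cells. With
$$
w=\pi(dx)Q(x,dy),\qquad T=w(dx,dy)Q(x,dz),\qquad m_{xy}=\theta_{xy}g_{xy}^2,
$$
we have $\mathcal A=\frac12\int m\,dw$ and $\mathcal B=\int I\,dT$.

Suppose $Q=Q^0+Q^1$, where both kernels are nonnegative and $\pi$-reversible. They need not be constant on cells. Define
$$
w^i=\pi(dx)Q^i(x,dy),\qquad T^i=w^i(dx,dy)\,Q^0(x,dz),\qquad \mathcal A^i=\tfrac12\int m\,dw^i .
$$
Let $\Gamma^0$ and $\Gamma_2^0$ be the operators associated with $Q^0$.

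A *quadrilateral* $(x,y,x',y')$ is a pair of oriented edges $e=(x,y)$ and $e'=(x',y')$. Its *flip* is $(y,x,y',x')$ and its *swap* is $(x',y',x,y)$. Put
$$
\square\psi=g_{e'}-g_e=g_{yy'}-g_{xx'} .
$$
We use the word "law" for marginals of finite measures. The hypotheses below involve constants $C_0\ge1$, $\delta>0$ and $\kappa$, with $|\kappa|\le C_0\delta$.

**(H0) Rates.** $Q(x,X)\le C_0$, $Q^0(x,X)\ge1/C_0$, and $Q^1(x,X)\le C_0\delta^3$.

**(H1) Parallelograms.** There is a measure $J$ on quadrilaterals, invariant under flip and swap. The law $J_{123}$ of $(x,y,x')$ satisfies $J_{123}\le C_0T^0$. On $\{y\ne x,\ x'\ne x\}$ we have $T^0=(1+r)J_{123}$ with $|r|\le C_0\delta$. Set $r=0$ elsewhere.

**(H2) Edges can be prolonged.** There is a measure on triples of oriented edges $(e^-,e,e^+)$, in which $e^+$ starts where $e^-$ ends, such that:

* $e^-$ has law $w^0$;
* the law of $e^+$ is at most $(1+C_0\sqrt\delta)\,w^0$ away from loops;
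* the laws of $(e,e^-)$ and $(e,e^+)$ are at most $C_0J$ away from pairs of equal edges.

**(H3) Affine functions.** Write $J=\pi(dx)J_x$ and $H_x(\psi)=\int(\square\psi)^2dJ_x$. For almost every $x$ there is a finite-dimensional space $\mathrm{Aff}_x$ of bounded Borel functions such that every $\ell\in\mathrm{Aff}_x$ satisfies
$$
H_x(\ell)\le C_0\delta^2\,\Gamma^0(\ell)(x),\qquad \Gamma^0_2(\ell)(x)\ge\kappa\,\Gamma^0(\ell)(x),
$$
and every bounded Borel $\psi$ satisfies
$$
\min_{\ell\in\mathrm{Aff}_x}\Gamma^0(\psi-\ell)(x)\le C_0\big(H_x(\psi)+\delta^2\Gamma^0(\psi)(x)\big).
$$

**(H4) Exceptional edges.** There is a flip-invariant measure $J^1$ on quadrilaterals with $J^1_{123}=(1-s)T^1$, where $0\le s\le1$ and
$$
\int s(x,y,z)^2\,Q^0(x,dz)\le C_0\delta^{3/2}\quad\text{for $w^1$-a.e. }(x,y).
$$
Under $J^1$, the law of $(x',y',x)$ is at most $C_0\delta^{3/2}\,T$.

**Theorem 2.1.** *There are $\delta_0,C>0$, depending only on $C_0$, such that (H0)–(H4) with $\delta\le\delta_0$ imply, for both means,*
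$$
\kappa_\theta(L)\ge\kappa-C\delta^{4/3}\Big(\log\frac1{q\delta}\Big)^C .
$$

Put $\omega=q\delta$ and $N=4\log(1/\omega)$. In this section, $a\lesssim b$ means $a\le CN^Cb$ with $C=C(C_0)$.

### Facts about the means

For edges $e=(x,y)$ and $e'=(x',y')$ put
$$
P(e,e')=\partial_1\theta_e\,\rho_{x'}+\partial_2\theta_e\,\rho_{y'},\qquad Z(e,e')=P(e,e')-\theta_{e'} .
$$
When no arguments are shown, they are $(e,e')$. Homogeneity and concavity give $P(e,e)=\theta_e$ and
$$
\theta(s,t)\le\partial_1\theta_e\,s+\partial_2\theta_e\,t\quad\text{for all }s,t>0. \tag{1}
$$
In particular $Z\ge0$. Let $b_e=\log(\rho_y/\rho_x)$, and let $\chi_e$ be $b_e$ truncated to $[-1,1]$.

**Lemma 2.2.** *The logarithmic mean has the following properties, with absolute constants $c,C>0$.*

(a) $Z\ge cP\,(\chi_e-\chi_{e'})^2$.

(b) $1\le3N\,\partial_1\theta_e+\omega^4\,\partial_2\theta_e$.

(c) *If $b_e\ge0$, then $\rho_x\le\theta_e\le\rho_y/(1+b_e/2)$ and $\partial_1\theta_e\ge\frac12$. If $b_e\le0$, then $\partial_2\theta_e\ge\frac18\exp(-b_e/2)$.*

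(d) $|\theta_e-\rho_x|\le(\theta_e+\rho_x)|\chi_e|$ *and* $|\partial_1\theta_e\,\rho_{x'}-\frac12P|\le CP\,(|\chi_e|+|\chi_{e'}|)$.

*Proof.* (a) Let $f(t)=\theta(1,t)$, so that $f''<0$. With $t=\rho_y/\rho_x$ and $t'=\rho_{y'}/\rho_{x'}$,
$$
\frac{\theta_{e'}}P=\frac{f(t')}{f(t)+f'(t)(t'-t)} .
$$
The denominator has $t$-derivative $f''(t)(t'-t)$. The quotient is quasi-concave in $t'$, with maximum at $t'=t$. So the quotient increases when $t$ and $t'$ move towards each other. If $\chi_e\ne\chi_{e'}$, truncation is such a move. We may therefore assume $|b_e|,|b_{e'}|\le1$, and then Taylor's formula gives the claim.

(b) Apply (1), noting that $\theta(3N,\mathrm e^{-N})\ge1$ for $N\ge1$.

(c) With $b=b_e$, use $\theta_e=\rho_y(1-\mathrm e^{-b})/b$, the inequality $b/(1-\mathrm e^{-b})\ge1+b/2$, and
$$
\partial_1\theta_e=\int_0^1(1-r)\mathrm e^{rb}\,dr,\qquad \partial_2\theta_e=\int_0^1r\,\mathrm e^{-(1-r)b}\,dr .
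$$

(d) The first bound follows from $|\log(\theta_e/\rho_x)|\le|b_e|$. The second is trivial unless $|b_e|,|b_{e'}|\le1$. In that case the two summands of $P$ have ratio $1+O(|b_e|+|b_{e'}|)$. ∎

### Proof of Theorem 2.1

Fix $\rho$ and $\psi$ constant on cells. If $\mathcal A=0$ then $\mathcal B=0$. So we may assume $\mathcal A=1$ and, since $\kappa\le1$, also $\mathcal B\le1$.

**Step 1: a priori bounds.** Put
$$
\mathcal P=\int\partial_1\theta_{xy}\,\rho_z\,g_{xy}^2\,dT,\qquad \mathcal C=\int\theta_{xy}\,g_{xz}^2\,dT .
$$
Let $\rho^*_y$ be the maximum of $\rho$ over the cells adjacent to the cell of $y$, including that cell. Since $\int\rho_z\,Q(y,dz)\ge q\rho_y^*$, the symmetry of $w$ gives
$$
q\int\partial_2\theta_{xy}\,\rho_y^*\,g_{xy}^2\,dw\le\mathcal P. \tag{2}
$$

For the logarithmic mean and $a\ge0$, the number $\theta(1,\mathrm e^{-a})$ lies between $1/(1+a)$ and $2/(1+a)$. With $t=\max(\rho_x,\rho_y)$, this and (1) give
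$$
\theta_{xy}\le\theta(t,\rho_x)\le2N\,\theta(t,q\rho_x)\le2N\big(\theta_{xz}+\partial_1\theta_{xz}\,\rho_y+q\,\partial_2\theta_{xz}\,\rho_x\big).
$$
For the arithmetic mean, simply $\theta_{xy}\le\theta_{xz}+\partial_1\theta_{xz}\rho_y$. In both cases (2) yields $\mathcal C\le CN(1+\mathcal P)$.

By Cauchy–Schwarz, $1\ge\mathcal B\ge\frac12\mathcal P-C-C\sqrt{\mathcal C}$. Hence $\mathcal P\le CN$, and
$$
\mathcal P+\mathcal C\lesssim1,\qquad \omega\int\partial_2\theta_{xy}\,\rho_y^*\,g_{xy}^2\,dw\lesssim\delta. \tag{3}
$$

**Step 2: exceptional edges.** Every quadrilateral satisfies
$$
I(x,y,x')+I(y,x,y')=\tfrac12\big(Pg_e^2+\theta_eg_e^2-2\theta_eg_eg_{e'}\big). \tag{4}
$$
We also have the crude bound
$$
I(x,y,z)\ge-\tfrac12m_{xy}-\theta_{xy}|g_{xy}g_{xz}|. \tag{5}
$$

The measure $T-T^0-T^1$ equals $w(dx,dy)Q^1(x,dz)$. By (5), (H0) and Cauchy–Schwarz, it contributes at least $-C\delta^3-C\sqrt{\delta^3\mathcal C}$ to $\mathcal B$.

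Now write $T^1=J^1_{123}+sT^1$. By (4) and flip invariance,
$$
\int I\,dJ^1_{123}\ge\frac18\int m_e\,dJ^1-\frac12\int\theta_eg_{e'}^2\,dJ^1 .
$$
By (H0) and (H4), the first term is at least $c\mathcal A^1$ with $c=c(C_0)>0$. For the second, (1) gives $\theta_e\le\partial_1\theta_{e'}\rho_x+\partial_2\theta_{e'}\rho_y$. Flip invariance and (H4) then give $\int\theta_eg_{e'}^2\,dJ^1\le2C_0\delta^{3/2}\mathcal P$. Finally, (5) and (H4) give
$$
\int sI\,dT^1\ge-C\delta^{3/4}\mathcal A^1-C\sqrt{\delta^{3/2}\mathcal A^1\,\mathcal C}.
$$

Put $\mathcal B^0=\int I\,dT^0$. Young's inequality and (3) now show that
$$
\mathcal B\ge\mathcal B^0+\tfrac c2\mathcal A^1-CN^C\delta^{3/2}.
$$
Since $c/2\ge\kappa$ for small $\delta$, it remains to prove
$$
\mathcal B^0\ge\kappa\mathcal A^0-CN^C\delta^{4/3}. \tag{6}
$$

**Step 3: the Bochner identity and the arithmetic mean.** Define
$$
E=\int\big(Zg_e^2+\theta_e(\square\psi)^2\big)\,dJ\ge0 .
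$$
The right side of (4) equals $\frac12\big(Zg_e^2+\theta_e(\square\psi)^2+\theta_{e'}g_e^2-\theta_eg_{e'}^2\big)$. The last two terms cancel after integration, by swap invariance. Hence $\int I\,dJ_{123}=E/4$.

Abbreviate $r_x=r(x,y,x')$, $r_y=r(y,x,y')$ and $r_{x'}=r(x',y',x)$. Since $I(x,y,z)=0$ when $y=x$ or $z=x$, (H1) gives $\mathcal B^0=E/4+\int rI\,dJ_{123}$. Symmetrising the second summand of $I$ under the flip, we obtain
$$
\mathcal B^0=\frac E4+\frac12\int\Big[r_x\,\partial_1\theta_e(\rho_{x'}-\rho_x)g_e^2+(r_x-r_y)\theta_eg_eg_{xx'}-r_y\theta_eg_e\,\square\psi\Big]dJ. \tag{7}
$$
Put
$$
k=\tfrac14(r_{x'}-r_x)g_e^2+\tfrac12(r_x-r_y)g_eg_{xx'},\qquad R_x(\psi)=\int k\,dJ_x .
$$
The quadratic form $R_x$ involves only increments of $\psi$ on edges at $x$. It satisfies $|R_x(\psi)|\le C\delta\,\Gamma^0(\psi)(x)$.

For the arithmetic mean, $Z=0$, and (7) holds for all bounded Borel $\rho$ and $\psi$, with $\mathcal B^0=\int\rho\,\Gamma_2^0(\psi)\,d\pi$. Using the symmetries of $J$ to collect the coefficient of $\rho_x$, we find for almost every $x$
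$$
\Gamma_2^0(\psi)(x)=\tfrac14H_x(\psi)+R_x(\psi)+\int\Big[\tfrac14r_{x'}(g_e+g_{e'})-\tfrac12r_yg_e\Big]\square\psi\,dJ_x. \tag{8}
$$
Both sides are integrals of $\psi\otimes\psi$ against finite signed measures. Testing with a countable generating algebra of functions therefore makes the null set independent of $\psi$. The last term of (8) is $O\big(\delta H_x+\delta\sqrt{H_x\Gamma^0}\big)$.

For $\ell\in\mathrm{Aff}_x$, (8) and (H3) give $R_x(\ell)\ge(\kappa-C\delta^2)\Gamma^0(\ell)(x)$. For general $\psi$, let $\ell$ be an orthogonal projection of $\psi$ onto $\mathrm{Aff}_x$ with respect to $\Gamma^0(\cdot)(x)$. The form $R_x-\kappa\Gamma^0$ has norm $O(\delta)$. So its values at $\psi$ and $\ell$ differ by at most $C\delta\sqrt{\Gamma^0(\psi)\Gamma^0(\psi-\ell)}$. By (H3), at $x$,
$$
R_x(\psi)\ge(\kappa-C\delta^2)\,\Gamma^0(\psi)-C\delta\sqrt{\Gamma^0(\psi)H_x(\psi)}. \tag{9}
$$

Together, (8) and (9) give $\Gamma^0_2\ge(\kappa-C\delta^2)\Gamma^0$. This proves (6) for the arithmetic mean. **From now on $\theta$ is the logarithmic mean.** Inequality (9) does not involve $\theta$ and remains available.

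**Step 4: $\rho$ is almost constant across the edges carrying the energy.** By (H1) and (3), $\int Pg_e^2\,dJ\lesssim1$. Since $\theta_{e'}\le P$, it follows that $\int\theta_{e'}(g_e^2+g_{e'}^2)\,dJ\lesssim1$ and $E\lesssim1$. Define
$$
\mathrm{Err}(e,e')=Pg_e^2|\chi_e-\chi_{e'}|+Zg_e^2+\theta_{e'}|g_e^2-g_{e'}^2| .
$$
This vanishes when $e=e'$. Lemma 2.2(a) and Cauchy–Schwarz give
$$
\int\mathrm{Err}\,dJ\lesssim\sqrt E. \tag{10}
$$

Let $F=\max(\chi,0)$. Suppose $e^-$ ends and $e^+$ starts at a point $z$, and use subscripts $\pm$ for these two edges. We claim that for any edge $e$,
$$
m_-F_-\big(1+\tfrac12F_-\big)\le m_+F_++2\,\mathrm{Err}(e,e^-)+2\,\mathrm{Err}(e,e^+). \tag{11}
$$

To prove this, assume $F_->0$. By Lemma 2.2(c), $\vartheta=\theta_-(1+F_-/2)$ satisfies $\vartheta\le\min(\rho_z,2\theta_-)$. Since $\theta_-\le P(e,e^-)$,
$$
\vartheta g_-^2F_-\le\vartheta g_e^2F_e+2\theta_-g_e^2|F_e-F_-|+2\theta_-|g_e^2-g_-^2|\le\rho_zg_e^2F_e+2\,\mathrm{Err}(e,e^-).
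$$
If $F_e=0$, we are done. Otherwise $\partial_1\theta_e\ge\frac12$, so $\rho_z\le2P(e,e^+)$. Also $\rho_zF_+\le\theta_+F_+$. Therefore
$$
\rho_zg_e^2F_e\le\theta_+g_e^2F_++2P(e,e^+)g_e^2|F_e-F_+|\le m_+F_++2\,\mathrm{Err}(e,e^+),
$$
which proves (11).

Integrate (11) against the measure of (H2). The terms linear in $F$ almost cancel, leaving
$$
\frac12\int mF^2\,dw^0\le C_0\sqrt\delta\int mF\,dw^0+4C_0\int\mathrm{Err}\,dJ .
$$
By Young's inequality and (10), $\int mF^2dw^0\lesssim\delta+\sqrt E$. Reversing edges shows that $\int m\chi^2dw^0=2\int mF^2dw^0$.

Lemma 2.2(b) gives, on every edge of the chain,
$$
\rho_x\le3N\theta_e+\omega^4\,\partial_2\theta_e\,\rho_y^*. \tag{12}
$$
Set $\eta=E^{1/4}+\delta^{1/2}$. Using (12) and (3), we conclude that
$$
\int(\theta_e+\rho_x)\chi_e^2g_e^2\,dw^0\lesssim\eta^2,\qquad \int(\theta_{xy}+\rho_x)(g_{xy}^2+g_{xz}^2)\,dT\lesssim1. \tag{13}
$$

**Step 5: second differences with weight $\rho_x$.** Call $z$ *remote from $x$* if $\rho_z^*<\omega^2\rho_x$. Define $\psi^x(z)=\psi(x)$ at remote points, and $\psi^x(z)=\psi(z)$ elsewhere. Neither $x$ nor its neighbours are remote. Thus $\psi^x$ and $\psi$ have the same $R_x$ and the same $\Gamma^0$ at $x$. We claim that
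$$
\int\rho_xH_x(\psi^x)\,\pi(dx)\lesssim E+\delta. \tag{14}
$$
For $J$-almost every quadrilateral, all four sides are edges of the chain. There are two cases.

If $y'$ is remote, then $\square\psi^x=-(g_{xy}+g_{xx'})$ and $\rho_y,\rho_{x'}<\omega^2\rho_x$. Lemma 2.2(c) gives $\rho_x\le8\omega\,\partial_2\theta_{xy}\,\rho_y^*$, and likewise with $x'$ in place of $y$. By (3), these quadrilaterals contribute $\lesssim\delta$.

If $y'$ is not remote, then $\square\psi^x=\square\psi$, and
$$
\rho_x(\square\psi)^2\le3N\theta_e(\square\psi)^2+2(\rho_x-3N\theta_e)_+\,(g_e^2+g_{e'}^2).
$$
The first term integrates to at most $3NE$. The term with $g_e^2$ contributes $\lesssim\delta$, by (12) and (3). For the last term, apply Lemma 2.2(b) to $e'$. Since $\partial_1\theta_{e'}\rho_x\le\theta_e+Z(e',e)$ and $\omega^2\rho_x\le\rho_{y'}^*$, it gives
$$
\rho_x-3N\theta_e\le3NZ(e',e)+\omega^2\,\partial_2\theta_{e'}\,\rho_{y'}^* .
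$$
By swap invariance and (3), the term with $g_{e'}^2$ contributes $\lesssim E+\delta$. This proves (14).

**Step 6: conclusion.** We have $|Pg_e^2-m_{e'}|\le\mathrm{Err}(e,e')$. Lemma 2.2(d), applied to $(e,e')$ and to $(e,e)$, therefore gives
$$
\big|\partial_1\theta_e\,\rho_{x'}g_e^2-\tfrac12m_{e'}\big|\le C\big(\mathrm{Err}+m_{e'}|\chi_{e'}|\big),\qquad
\big|\partial_1\theta_e\,\rho_xg_e^2-\tfrac12m_e\big|\le Cm_e|\chi_e| .
$$
By (10) and (13), both right sides have $J$-integral $\lesssim\eta$. Moreover $\int\theta_e|g_e\,\square\psi|\,dJ\lesssim\eta$, and $\int r_xm_{e'}\,dJ=\int r_{x'}m_e\,dJ$. So (7) yields
$$
\Big|\mathcal B^0-\frac E4-\int\theta_e\,k\,dJ\Big|\lesssim\delta\eta .
$$
Lemma 2.2(d), Cauchy–Schwarz and (13) also give
$$
\int|\theta_e-\rho_x|\,|k|\,dJ\lesssim\delta\eta,\qquad \Big|\int\rho\,\Gamma^0(\psi)\,d\pi-\mathcal A^0\Big|\lesssim\eta .
$$

Now $\int\rho_xk\,dJ=\int\rho_xR_x(\psi^x)\,\pi(dx)$. Apply (9) to $\psi^x$, integrate against $\rho\,d\pi$, and use (14). This gives $\int\rho_xk\,dJ\ge\kappa\mathcal A^0-CN^C\delta\eta$. Altogether,
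$$
\mathcal B^0\ge\kappa\mathcal A^0+\frac E4-CN^C\delta\big(E^{1/4}+\delta^{1/2}\big).
$$
Young's inequality gives (6). ∎

## 3. Finite-volume schemes: the lower bound

We apply Theorem 2.1 to $h^2L_h$ on $X=X_h$, with a loop of rate $1$ added at every point. Take $\pi=\mathrm e^{-V}$, $Q^1=0$, $\delta=h^2$ and $q=\frac12$. For small $h$, (H0) holds and (H4) is vacuous. Below, $u$ and $v$ range over the steps $\pm h\mathbf e_i$.

**(H1).** Give each parallelogram $(x,x+u,x+v,x+u+v)$ in $X_h$ the mass $\exp\big(-V(x+\frac{u+v}2)\big)$. Since $\beta(s)=\mathrm e^{-s/2}(1+O(s^2))$, this mass is $(1+O(h^2))\,T(x,x+u,x+v)$.

The only triples with $y,x'\ne x$ not yet covered are $(x,y,y)$, where $y=x+u\in X_h$ and $x+2u\notin X_h$. For each of them, give mass $\mathrm e^{-V(y)}$ to each of
$$
(x,y,y,y),\quad(y,x,y,y),\quad(y,y,x,y),\quad(y,y,y,x).
$$
The resulting measure $J$ satisfies (H1).

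**(H2).** Given $e^-=(x,x+u)$, take $e=e^-$. Take $e^+=(x+u,x+2u)$ if this is an edge, and the loop at $x+u$ otherwise. If $e^-$ is a loop, take $e=e^+=e^-$. The weights of consecutive edges have ratio $1+O(h)$, so (H2) holds.

**(H3).** Call direction $i$ *free* at $x$ if both points $x\pm2h\mathbf e_i$ lie in $X_h$. Let $\mathrm{Aff}_x$ consist of the functions $\ell(y)=a\cdot y/h$, where $a_i=0$ unless $i$ is free at $x$. The boundary quadrilaterals starting at $x$ involve only directions that are not free. Hence $H_x(\ell)=0$.

Let $g_i^\pm=\psi(x\pm h\mathbf e_i)-\psi(x)$, when defined. If both are defined, the quadrilateral $(x,x+h\mathbf e_i,x-h\mathbf e_i,x)$ gives $(g_i^++g_i^-)^2\le CH_x(\psi)$. Suppose $i$ is not free, say $x+2h\mathbf e_i\notin X_h$.

* If $y=x+h\mathbf e_i\in X_h$, then $(x,y,y,y)$ gives $(g_i^+)^2\le CH_x(\psi)$.
* Otherwise, $(x,x-h\mathbf e_i,x,x)$ gives $(g_i^-)^2\le CH_x(\psi)$.

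Choosing $a_i=(g_i^+-g_i^-)/2$ in the free directions, we get $\Gamma^0(\psi-\ell)(x)\le CH_x(\psi)$.

It remains to compute $\Gamma_2^0(\ell)$. By Taylor's formula, the rates $Q_i^\pm(y)$ from $y$ to $y\pm h\mathbf e_i$ satisfy
$$
Q_i^+-Q_i^-=-h\,\partial_iV+O(h^3),\qquad Q_i^++Q_i^-=2+h^2f_i+O(h^3),
$$
with $f_i$ Lipschitz. Take $|a|=1$. At $x$ and at all its neighbours,
$$
h^2L_h\ell=-h\,a\cdot\nabla V+O(h^3),\qquad \Gamma^0(\ell)=1+\tfrac{h^2}2\sum_ia_i^2f_i+O(h^3).
$$
It follows that $\Gamma_2^0(\ell)(x)=h^2\nabla^2V(x)(a,a)+O(h^3)$. So (H3) holds with $\kappa=h^2\lambda-Ch^3$.

Theorem 2.1, divided by $h^2$, is the lower bound in Theorem B.

## 4. Geometric graphs: the lower bound

Put $\delta=\varepsilon^2$, $\varepsilon'=\varepsilon-2\varepsilon^7$ and $c_d=1/(2(d+2))$. We apply Theorem 2.1 to $c_d\delta L_{n,\varepsilon}$, with a loop of rate $1/\deg X_i$ added at $X_i$. Take $X=M$, the cells $U_i$, and $q=1/n$. Since $1/n\le C\varepsilon^{7d}$, we have $\log(1/(q\delta))\le C\log n$.

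**Rescale the metric so that $\varepsilon'$ becomes $1$.** A *chart* will mean normal coordinates on a ball of radius $1000$. In a chart, the metric is $\mathrm{Id}+O(\delta)$ in every $C^k$ norm. Also $\nabla\log p=O(\sqrt\delta)$ and $\nabla^2\log p=O(\delta)$. We write $O_{\rm Lip}(\delta)$ for a function whose supremum and Lipschitz constant are $O(\delta)$. Let $B$ be the unit ball of $\mathbb R^d$.

For $x\in U_i$ put $\gamma(x)=\deg X_i/n$. Write $x\sim y$ if the cells of $x$ and $y$ are equal or adjacent. Then $\pi$ is a multiple of $\gamma\mu$, and $Q(x,dy)=1_{x\sim y}\,\mu(dy)/\gamma(x)$. Because the points are $\varepsilon^7$-balanced,
$$
\operatorname{dist}(x,y)\le1\ \Longrightarrow\ x\sim y\ \Longrightarrow\ \operatorname{dist}(x,y)\le1+5\delta^3 .
$$
Together with $1/n\le C\delta^3\mu(B(x,1))$, this gives
$$
\gamma(x)=(1+O(\delta^3))\,\mu(B(x,1)). \tag{15}
$$

Let $Q^0$ be the restriction of $Q$ to pairs at distance at most $1$, and let $Q^1=Q-Q^0$. Then (H0) holds. Normalise $\pi$ so that $w=1_{x\sim y}\,p(x)p(y)\,dx\,dy$. The linear part of $p$ integrates to zero over a ball in normal coordinates. Hence, on their supports,
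$$
Q^0(x,dy)=\frac{1+O(\delta)}{|B|}\,\frac{p(y)}{p(x)}\,dy,\qquad T^0=\frac{1+O(\delta)}{|B|}\,p(y)p(z)\,dx\,dy\,dz. \tag{16}
$$
The support of $T^0$ is $\mathcal T=\{\operatorname{dist}(x,y)\le1,\ \operatorname{dist}(x,z)\le1\}$.

### Parallelograms with equal opposite sides

Parallel transport changes side lengths and can turn an edge into a non-edge. The following construction preserves them exactly.

**Lemma 4.1.** *For small $\varepsilon$ there is a continuous map $W(x,y,z)\in M$, defined when $\operatorname{dist}(x,y),\operatorname{dist}(x,z)\le30$, such that*
$$
\operatorname{dist}(z,W)=\operatorname{dist}(x,y),\qquad \operatorname{dist}(y,W)=\operatorname{dist}(x,z).
$$
*In every chart, $W=y+z-x+O_{\rm Lip}(\delta)$ for $|x|,|y|,|z|\le10$.*

*Proof.* In a chart, identify $T_xM$ isometrically with $\mathbb R^d$ using the square root of the metric matrix. Then $\exp_xa=x+a+O(\delta)$, $\log_xy=y-x+O(\delta)$, and
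$$
\Phi_x(a,b):=\operatorname{dist}(\exp_xa,\exp_xb)^2-|a-b|^2=O(\delta),
$$
all in $C^3$ jointly in the variables.

Let $\Sigma$ be the cone of linearly dependent pairs $(a,b)$. On $\Sigma$, both points lie on one geodesic through $x$, so $\Phi_x=0$. The first variation formula and the Gauss lemma give $\nabla_{a,b}\Phi_x=0$ there as well. These identities hold for every $x$, so Taylor's formula gives
$$
|\Phi_x|+|\partial_x\Phi_x|\le C\delta\operatorname{dist}((a,b),\Sigma)^2,\qquad |\nabla_{a,b}\Phi_x|\le C\delta\operatorname{dist}((a,b),\Sigma). \tag{17}
$$

Put $u=\log_xy$ and $v=\log_xz$. We seek $W=\exp_x(u+v+\xi)$. If $(u,v)\in\Sigma$, take $\xi=0$. Otherwise let $U$ be the $d\times2$ matrix with columns $u$ and $v$. Its least singular value is $\sigma=\operatorname{dist}((u,v),\Sigma)$. The matrix $U^\dagger=U(U^{\mathsf T}U)^{-1}$ has norm $1/\sigma$ and derivative $O(\sigma^{-2})$.

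The two distance conditions say that $U^{\mathsf T}\xi=-\frac12G$, where
$$
G=\big(|\xi|^2+\Phi_x(v,u+v+\xi),\ \ |\xi|^2+\Phi_x(u,u+v+\xi)\big).
$$
For $|\xi|\le\sigma/4$, both pairs on which $\Phi_x$ is evaluated lie within $C\sigma$ of $\Sigma$. By (17), the map $\xi\mapsto-\frac12U^\dagger G$ sends this ball into itself and has Lipschitz constant at most $\frac12$. Its fixed point satisfies $|\xi|\le C\delta\sigma$ and does not depend on the chart.

At the fixed point, $|G|\le C\delta\sigma^2$ and $|\partial_{x,u,v}G|\le C\delta\sigma$. Implicit differentiation gives $|\partial_{x,u,v}\xi|\le C\delta$. This bounds the increments of $\xi$ along segments that avoid $\Sigma$. Along segments that meet $\Sigma$, use $|\xi|\le C\delta\sigma$ at both ends. So $\xi=O_{\rm Lip}(\delta)$. ∎

If two arguments of $W$ are fixed, the map from the third argument to $W$ is therefore injective and bi-Lipschitz, with Jacobian $1+O(\delta)$ in absolute value. By the contraction principle, $W(x,y,z)=y'$ can be solved for any one argument whenever the other three points have norm at most $3$ in a chart.

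### Verification of (H1)

Let $J'$ be the image of $T^0$ under $(x,y,x')\mapsto(x,y,x',y')$, where $y'=W(x,y,x')$. Let $J$ be the average of $J'$ over the four-element group generated by flip and swap.

By Lemma 4.1, the maps sending $(x,y,x')$ to $(y,x,y')$, to $(x',y',x)$ and to $(y',x',y)$ are bijections of $\mathcal T$ with Jacobian $1+O(\delta)$. Also $p(x)p(y')=(1+O(\delta))\,p(y)p(x')$. By (16), $J_{123}=(1+O(\delta))T^0$.

### Verification of (H2)

Let $e^-=(x,y)$ have law $w^0$. In the chart centred at $y$, put $x'=x/2+\zeta$, with $\zeta$ uniform in $\frac14B$. Define
$$
y'=W(x,y,x'),\qquad y''=W(x',y',y),\qquad e=(x',y'),\qquad e^+=(y,y'').
$$
The three edges have equal length, and $x'$ lies within distance $1$ of both $x$ and $y$. As functions of $(x,\zeta)$,
$$
y'=-x/2+\zeta+O_{\rm Lip}(\delta),\qquad y''=-x+O_{\rm Lip}(\delta).
$$

The second formula and $p(x)=(1+O(\sqrt\delta))\,p(y'')$ give the required bound on the law of $e^+$. The law of $(x,y,x')$ is at most $CT^0$. So is the law of $(x',y',y)$, because $(x,\zeta)\mapsto(x',y')$ is uniformly bi-Lipschitz. Hence $(e^-,e)$ and $(e,e^+)$ have laws at most $CJ'\le4CJ$. Swap invariance of $J$ completes (H2).

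### Verification of (H3)

Let $\mathrm{Aff}_x$ consist of the functions $\ell_a=\langle a,\log_x(\cdot)\rangle$ on $B(x,10)$, extended by zero. Then $\Gamma^0(\ell_a)(x)$ is comparable to $|a|^2$. By Lemma 4.1, $|\square\ell_a|\le C\delta|a|$ holds $J_x$-almost everywhere. This is the first condition.

*Bochner's inequality for $\ell_a$.* For this computation, use the original metric. Let $\hat Lf(x)$ be the $\mu$-average of $f$ over $B(x,\varepsilon')$, minus $f(x)$. Written in normal coordinates, this is a smooth even function of $\varepsilon'$. Taylor expansion gives, locally in every $C^k$ norm,
$$
\hat Lf=c_d\delta\big(\mathcal Lf+O(\delta)\big),\qquad \mathcal L=\Delta-\nabla V\cdot\nabla. \tag{18}
$$
The constant depends on finitely many derivatives of $f$.

Take $f=\langle a,\log_x(\cdot)\rangle$ with $|a|=1$. Then $\nabla f(x)=a$ and $\nabla^2f(x)=0$. By (18) and Bochner's formula,
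$$
\hat\Gamma(f)(x)=c_d\delta\,(1+O(\delta)),\qquad \hat\Gamma_2(f)(x)=c_d^2\delta^2\big((\mathrm{Ric}+\nabla^2V)(a,a)+O(\delta)\big).
$$
By (15), the kernel $Q^0$ is $1+O(\delta^3)$ times the kernel of $\hat L$. The relevant increments of $f$ are $O(\varepsilon)$. So replacing $\hat\Gamma,\hat\Gamma_2$ by $\Gamma^0,\Gamma^0_2$ costs $O(\delta^4)$. The second condition thus holds with
$$
\kappa=c_d\delta K-C\delta^2 .
$$

*Approximation by affine functions.* Return to the rescaled chart centred at $x$, and assume $\psi(0)=0$. Let $\|\cdot\|$ be the norm of $L^2(B)$, and put $\Lambda=\sqrt{H_x(\psi)}+\delta\|\psi\|$. Since $J\ge J'/4$,
$$
\iint_{B\times B}\big|\psi(u+v+\xi(u,v))-\psi(u)-\psi(v)\big|^2\,du\,dv\le CH_x(\psi). \tag{19}
$$

Fix $\phi\in C_c^\infty(\frac12B)$. The change of variables $v\mapsto v+\xi(u,v)$ gives
$$
\int\phi(v)\psi(u+v)\,dv=\int_B\big(\phi(v)+O(\delta)\big)\,\psi(u+v+\xi(u,v))\,dv .
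$$
Together with (19), this yields
$$
\Big\|u\mapsto\int\phi(v)\big[\psi(u+v)-\psi(u)-\psi(v)\big]dv\Big\|\le C_\phi\Lambda. \tag{20}
$$

Choose $\varphi\in C_c^\infty(\frac12B)$ with $\int\varphi=1$. Put $\Psi(u)=\int\varphi(v)\psi(u+v)\,dv$ and $a=\nabla\Psi(0)$. Taking $\phi=\varphi$ and $\phi=-\partial_i\varphi$ in (20) gives
$$
\|\Psi-\psi-\Psi(0)\|+\|\nabla\Psi-a\|\le C\Lambda .
$$
By the Poincaré inequality, $\|\psi-c-\ell_a\|\le C\Lambda$ for some constant $c$. Insert this into (20), with $\phi=\varphi$ and $u$ restricted to $\frac12B$. It gives $|c|\le C\Lambda$. Hence $\|\psi-\ell_a\|\le C\Lambda$, which is the third condition.

### Verification of (H4)

We match each exceptional edge with parallel edges that are shorter by a random amount. Put $t_0=\delta^{3/2}$. Let $(x,y,x')$ have law $T^1$ restricted to $\operatorname{dist}(x,x')\le1-3t_0$. Let $t$ be independent and uniform in $[t_0,2t_0]$. Set
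$$
y_t=\exp_x\big((1-t)\log_xy\big),\qquad y'=W(x,y_t,x'),
$$
and let $J''$ be the law of $(x,y,x',y')$. For fixed $t$, we have $y'=y+x'-x+O_{\rm Lip}(\delta)$ in charts. Also $\operatorname{dist}(y,y_t)\le3t_0$.

Fix $x$, $y$ and $t$. The map $x'\mapsto y'$ sends $B(x,1-3t_0)$ onto $B(y_t,1-3t_0)$, which lies between $B(y,1-6t_0)$ and $B(y,1)$. By (16), it carries $Q^0(x,\cdot)$ to $(1+O(\delta))\,Q^0(y,\cdot)$ on these balls. For a suitable $C$, define
$$
J^1=\tfrac12(1-C\delta)\big(J''+\mathrm{flip}\,J''\big).
$$
Then $J^1_{123}=(1-s)T^1$, where $0\le s\le1$, and $s(x,y,z)=O(\delta)$ whenever $\operatorname{dist}(x,z)\le1-6t_0$. So $\int s^2\,Q^0(x,dz)\le C\delta^{3/2}$.

It remains to bound the laws of $(x',y',x)$ and $(y',x',y)$ under $J''$. For fixed $t$, both have bounded density, by the bi-Lipschitz property. Both are supported on the part of $\mathcal T$ where
$$
1\le\frac{\operatorname{dist}(x',y')}{1-t}\le1+5\delta^3 .
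$$
For given $(x',y')$, this confines $t$ to an interval of length $O(\delta^3)$. Averaging over $t$ therefore gives densities $O(\delta^3/t_0)=O(\delta^{3/2})$. By (16), this proves (H4).

Theorem 2.1, divided by $c_d\delta$, is the lower bound in Theorem A.

## 5. Completion of the proofs

**Random points.** By [GGHS, Theorem 2], $n$ independent samples from $\mu$ are $C(\log n)^{3/4}n^{-1/d}$-balanced with probability at least $1-Cn^{-2}$. Let $\varepsilon=n^{-\alpha}$ with $0<7\alpha<1/d$. By the Borel–Cantelli lemma, almost surely the samples are $\varepsilon^7$-balanced for all large $n$. Hence $\liminf\kappa_\theta(L_{n,\varepsilon})\ge K$.

**Upper bounds.** Take any sequence of $\varepsilon^7$-balanced sets with $\varepsilon\to0$, and write $L=L_{n,\varepsilon}$. For smooth $f$ and $x\in U_i$, we have $c_d\delta\,Lf(X_i)=\hat Lf(x)+O(\varepsilon^7)$. By (18), $Lf-\mathcal Lf\to0$ uniformly on the vertices. Consequently $\Gamma(f,g)-\nabla f\cdot\nabla g\to0$ uniformly. By (15), the normalised reversible measures converge weakly to the probability measure $\nu$ proportional to $\mathrm e^{-V}\mathrm{vol}$.

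Fix smooth $\rho>0$ and $\psi$. On edges, $\partial_1\theta_{xy}=\frac12+O(\varepsilon)$ and $\theta_{xy}=\frac12(\rho_x+\rho_y)+O(\varepsilon^2)$. Thus $\mathcal A\to\int\rho|\nabla\psi|^2d\nu$, and
$$
\mathcal B=\sum\pi\Big[\tfrac12L\rho\;\Gamma(\psi)+L\psi\,\big(\rho L\psi+\Gamma(\rho,\psi)\big)\Big]+O(\varepsilon).
$$
Pass to the limit, integrate by parts and use Bochner's formula. This gives
$$
\mathcal B\to\int\rho\,\Big(|\nabla^2\psi|^2+(\mathrm{Ric}+\nabla^2V)(\nabla\psi,\nabla\psi)\Big)\,d\nu .
$$
Choose a point and a unit vector attaining $K$. Take $\psi$ with that gradient and zero Hessian at that point, and let $\rho$ concentrate there. We obtain $\limsup\kappa_\theta(L_{n,\varepsilon})\le K$, which completes Theorem A.

The same computation applies to $L_h$, with $\psi$ compactly supported in the interior of $\Omega$. It bounds $\limsup\kappa_\theta(L_h)$ by the least eigenvalue of $\nabla^2V$ at any interior point, and hence by $\lambda$. This completes Theorem B. ∎

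**Proof of Corollary C.** Write $\mathrm{Ent}(\rho)=\sum\pi\rho\log\rho$. By [EM, Proposition 4.7 and Theorem 7.4], entropic curvature at least $\kappa$ implies the contraction estimate and, if $\kappa>0$, the inequality
$$
2\kappa\,\mathrm{Ent}(\rho)\le-\sum\pi\,L\rho\,\log\rho .
$$
The resolvent $(1-\tau L)^{-1}$ preserves positivity and mass. By convexity of the entropy,
$$
\mathrm{Ent}(\rho^{k-1})\ge\mathrm{Ent}(\rho^k)-\tau\sum\pi\,L\rho^k\log\rho^k\ge(1+2\kappa\tau)\,\mathrm{Ent}(\rho^k).
$$
Iterating gives the claim. ∎
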